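\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\sM}{\sqrt{M}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ddt}{\frac{{\rm d}}{{\rm d}t}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Navier-Stokes-Vlasov-Fokker-Planck equations]
{The inhomogeneous Navier-Stokes-Vlasov-Fokker-Planck equations: a short proof of global stability and of the inviscid limit}
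\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Li, Ni, Shou and Wang proved that the Maxwellian equilibrium of the incompressible inhomogeneous Navier-Stokes-Vlasov-Fokker-Planck system in $\R^3$ is stable uniformly in the viscosity $\mu$, and that the inviscid limit holds for all time at the rate $\mathcal O(\mu)$. We give a short self-contained proof. The drag force and the Fokker-Planck term are written through one flux, and a single linear $H^1$ inequality then gives the $H^3$ bounds, uniqueness and the error estimate. Decay follows from Fourier splitting. Neither moment equations nor Besov space estimates are needed, and the low-frequency hypothesis on the density is removed. We also show that one Sobolev index in the printed error estimate has to be lowered, and we find the sharp rate for the term concerned.
\end{abstract}

\maketitle

\section{Introduction}

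A cloud of particles suspended in an incompressible fluid of variable density can be modelled by
\begin{equation}\label{NSVFP}
\left\{\begin{aligned}
&\partial_t\rho+u\cdot\nabla\rho=0,\qquad \dv u=0,\\
&\rho(\partial_tu+u\cdot\nabla u)+\nabla P-\mu\Delta u=\rho\int_{\R^3}(v-u)F\dd v,\\
&\partial_tF+v\cdot\nabla F=\rho\,\dv_v\big((v-u)F+\nabla_vF\big).
\end{aligned}\right.
\end{equation}
Here $x,v\in\R^3$, the fluid has density $\rho(t,x)$, velocity $u(t,x)$ and pressure $P(t,x)$, and $F(t,x,v)$ is the distribution of the particles. This is the inhomogeneous Navier-Stokes-Vlasov-Fokker-Planck (NS-VFP) system when $\mu>0$, and the Euler-VFP system when $\mu=0$. We study solutions close to
\[
(\rho,u,F)=(1,0,M),\qquad M(v)=(2\pi)^{-3/2}e^{-|v|^2/2}.
\]

For constant density, stability was proved by Goudon, He, Moussa and Zhang \cite{GHMZ} for viscous flow on the torus, and by Carrillo, Duan and Moussa \cite{CDM} for inviscid flow. Ni \cite{Ni1} recently revisited the inviscid case with a compensating function. A variable density is harder to treat, because it is only transported and does not decay. Li, Ni, Shou and Wang \cite{LNSW} overcame this difficulty. They obtained global solutions of \eqref{NSVFP} with bounds and decay rates independent of $\mu$, and justified the limit $\mu\to0$ globally in time.

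Global inviscid limits have since been proved for compressible fluids by Li, Ni and Wang \cite{LNW} and by Li and Shou \cite{LS}. Ni \cite{Ni2} has treated incompressible fluids with merely bounded density, for fixed viscosity and a constant friction coefficient. These papers concern other systems, and we know of no proof of the results of \cite{LNSW} besides the original one. The aim of this paper is to give a much shorter proof.

\subsection{Main results}

Write $\rho=1+\varrho$, $F=M+\sM f$ and $U=(u,f)$, and decompose
\[
f=\bP f+f^\perp,\qquad \bP f=(a+b\cdot v)\sM,\qquad a=\int_{\R^3}\sM f\dd v,\quad b=\int_{\R^3}v\sM f\dd v .
\]
We denote the $L^2$ norm by $\|\cdot\|$. The spaces $H^m$ involve only $x$-derivatives, so that $H^m$ means $L^2_v(H^m_x)$ for functions of $(x,v)$. The space $\cV$, called $L^2_{v,\nu}$ in \cite{LNSW}, has the norm
\[
|\phi|_{\cV}^2=\int_{\R^3}\big(|\nabla_v\phi|^2+(1+|v|^2)\phi^2\big)\dd v .
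\]
A \emph{strong solution} is a distributional solution of \eqref{NSVFP} such that, on every bounded time interval, $\inf\rho>0$ and
\begin{equation}\label{class}
(\varrho,U)\in L^\infty_tH^3,\qquad f\in L^2_tH^3(\cV),\qquad \mu\Delta u,\ \nabla P\in L^2_tH^2 .
\end{equation}
Its dissipation is
\begin{equation}\label{D}
\cD=\|b-u\|_{H^3}^2+\|f^\perp\|_{H^3(\cV)}^2+\|\nabla U\|_{H^2}^2+\mu\|\nabla u\|_{H^3}^2+\|(\partial_tu,\nabla P)\|_{H^2}^2 .
\end{equation}
Initial velocities are always divergence free. Let $J_r$ be the Fourier projection in $x$ onto $\{|\xi|\le r\}$. We measure the data by
\[
\cE_0=\|(\varrho_0,U_0)\|_{H^3}^2+[U_0]_s^2,\qquad [U_0]_s=\sup_{0<r\le1}r^{-s}\|J_rU_0\| .
\]

The first theorem covers the viscous and inviscid systems together.

\begin{thm}\label{T1}
Let $1<s\le\frac32$. There are $\eps_0,C_0>0$, depending only on $s$, such that for $0\le\mu\le1$ and $\cE_0\le\eps_0$ the system \eqref{NSVFP} has a unique global strong solution with data $(\varrho_0,U_0)$. It satisfies $\rho\ge\frac12$, and $F\ge0$ if $F_0\ge0$. Moreover,
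\begin{equation}\label{bound}
\sup_{t\ge0}\|(\varrho,U)(t)\|_{H^3}^2+\int_0^\infty(1+t)\cD(t)\dd t\le C_0\cE_0,
\end{equation}
and for all $t\ge0$,
\begin{equation}\label{decay}
\begin{aligned}
\|U(t)\|_{H^3}+\|\nabla P(t)\|&\le C_0\cE_0^{1/2}(1+t)^{-\frac s2},\\
\|\nabla U(t)\|_{H^2}+\|\nabla^2P(t)\|&\le C_0\cE_0^{1/2}(1+t)^{-\frac s2-\frac12}.
\end{aligned}
\end{equation}
\end{thm}

In the next two statements, $(\varrho^\mu,U^\mu,P^\mu)$ is a solution with viscosity $\mu\in(0,1]$ and $(\varrho,U,P)$ is an inviscid solution.

\begin{thm}\label{T2}
Suppose that $(\varrho_0,U_0)$ satisfies $\cE_0\le\eps_0/2$, and that
\[
\|(\varrho_0^\mu-\varrho_0,U_0^\mu-U_0)\|_{H^3}+[U_0^\mu-U_0]_s\to0\qquad\text{as }\mu\to0 .
\]
Then Theorem \ref{T1} applies to $(\varrho_0^\mu,U_0^\mu)$ for small $\mu$. As $\mu\to0$,
\begin{align*}
&\varrho^\mu\to\varrho\ \text{ in }C_{\rm loc}(\R_+;H^2),\qquad U^\mu\to U\ \text{ in }L^\infty(\R_+;H^2),\\
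&(\varrho^\mu,U^\mu)\rightharpoonup(\varrho,U)\ \text{ weakly$^*$ in }L^\infty(\R_+;H^3),\\
&f^\mu\rightharpoonup f\ \text{ in }L^2(\R_+;H^3(\cV)),\qquad \nabla P^\mu\rightharpoonup\nabla P\ \text{ in }L^2(\R_+;H^2).
\end{align*}
\end{thm}

\begin{thm}[Global inviscid limit]\label{T3}
Let both solutions be given by Theorem \ref{T1}, and let $(\wt\varrho,\wt U,\wt P)$ be their difference. If $\|(\wt\varrho,\wt U)(0)\|_{H^1}\le\mu$, then
\begin{equation}\label{rate}
\sup_{t\ge0}\Big(\frac{\|\wt\varrho(t)\|_{H^1}^2}{1+t}+\|\wt U(t)\|_{H^1}^2\Big)
+\int_0^\infty\Big(\|\nabla\wt U\|^2+\|\nabla\wt P\|^2+\|\wt b-\wt u\|_{H^1}^2+\|\wt f^\perp\|_{H^1(\cV)}^2\Big)\dd t\le C\mu^2
\end{equation}
and
\begin{equation}\label{rate2}
\int_0^\infty\|\nabla^2\wt u\|^2\dd t\le C\mu ,
\end{equation}
where $C$ depends only on $s$. The power of $\mu$ in \eqref{rate2} cannot be increased.
\end{thm}

\begin{rem}
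In \cite{LNSW} the data are small in $H^3\cap\dot B^{-s}_{2,\infty}$. Summing over the dyadic blocks that meet $\{|\xi|\le r\}$ gives
\[
[U_0]_s\le C\big(\|u_0\|_{\dot B^{-s}_{2,\infty}}+\|f_0\|_{L^2_v(\dot B^{-s}_{2,\infty})}\big).
\]
Hence Theorems \ref{T1} and \ref{T2} contain Theorems 1.1 and 1.2 of \cite{LNSW}. The assumption $\varrho_0\in\dot B^{-s}_{2,\infty}$ made there is not needed.
\end{rem}

\begin{rem}\label{misprint}
Estimate \eqref{rate} contains \cite[Theorem 1.3]{LNSW} except for one index. That theorem is printed with $\int\|\nabla\wt u\|_{H^1}^2\dd t\le C\mu^2$, whereas its proof \cite[Section 4.2]{LNSW} controls $\int\|\nabla\wt u\|^2\dd t$, as \eqref{rate} does. The printed bound is false, as the example in Section \ref{S43} shows. Estimate \eqref{rate2} is its sharp replacement.
\end{rem}

\subsection{Difficulties, strategies and novelty}

To keep $\varrho$ small in $H^3$ one needs $\nabla u\in L^1(\R_+;H^2)$, while the energy method gives only square integrability. The proof in \cite{LNSW} closes this gap through decay. It estimates in turn the pressure, the $L^2$ energy, the derivatives and a system of moments. It then re-estimates the nonlinear terms to obtain a second Lyapunov functional, and propagates negative Besov norms of $\varrho$, $u$ and $f$. For the inviscid limit, the energy and moment estimates are carried out again on the difference of two solutions. Three observations shorten this.

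First, with $A=\nabla_v+v/2$ and $W=Af-u\sM$, the drag force and the Fokker-Planck term both come from the flux $\rho(W-uf)$. The linear dissipation is exactly $\|W\|^2$, and the whole nonlinear coupling is a perturbation $g$ of $W$. In the energy identity $g$ is paired only with $W$. So it suffices to bound a norm of $g$, and no nonlinear term has to be split into macroscopic and microscopic parts.

Second, the solution, its derivatives of order at most two, and the difference of two solutions all satisfy the same linear system. We estimate this system once, in $H^1$ (Lemma \ref{linear}).

Third, the sources are products of $L^2$ functions. Their frequencies below $r$ therefore have size $\mathcal O(r^{3/2})$, which is enough for Fourier splitting when $s\le\frac32$. This uses only $\varrho\in L^2\cap L^\infty$.

Several ingredients are borrowed. From \cite{LNSW} we keep the use of decay to control the density, a separate functional for the derivatives, and the weight $1+t$ in the error estimate. The dissipation of $b-u$, and the cancellation that the flux form makes automatic, are in \cite{CDM}. The factorization of the Fokker-Planck operator and mixed terms of the type $(\nabla f,Af)$ are standard in hypocoercivity \cite{Villani}. The operator $K$ below is a compensating function in the sense of Kawashima \cite{Kawashima}, close to the one that Ni \cite{Ni1} builds from Hermite modes of degree at most two. Here its coercivity is read off from a commutation relation. Fourier splitting is due to Schonbek \cite{Schonbek}. Estimating $\partial_tu$ together with $\nabla P$ is customary for inhomogeneous fluids (see, e.g., \cite{Ni2}), and Fourier and Hermite truncations are standard approximation devices (see \cite{BCD,AHN}).

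\subsection{Outline of the paper}

Section 2 contains the flux form and the operator $K$. In Section 3 we construct the solution and prove its bounds. Section 4 gives a stability estimate, from which uniqueness and Theorems \ref{T2} and \ref{T3} follow. The appendix proves the product inequalities. No result of \cite{LNSW} is used.

\section{Preliminaries}

\subsection{Notations}

Unless stated otherwise, the constants $c,C>0$ and those implied by $\lesssim$ and $\sim$ depend at most on $s$. The inner product of $L^2_v$ is $\langle\cdot,\cdot\rangle$, and that of $L^2_x$ or $L^2_{x,v}$ is $(\cdot,\cdot)$. The symbols $\nabla$, $\partial_j$ and $\partial^\alpha$ act on $x$, and $\|\phi\|_{H^m}^2=\sum_{|\alpha|\le m}\|\partial^\alpha\phi\|^2$. For functions of $(x,v)$, $L^p$ means $L^p_x(L^2_v)$. We write $\mathbb P$ for the Leray projection, and set
\[
\|k\|_Y=\|k\|_{H^1}+\|k\|_{\dot H^{-1}} .
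\]

We use the Lions-Magenes lemma \cite[Chapter III, Lemma 1.2]{Temam}: if $V\subset H\subset V'$ is a Hilbert triple, $f\in L^2_tV$ and $\partial_tf\in L^2_tV'$, then $f\in C_tH$ and $\ddt\|f\|_H^2=2\langle\partial_tf,f\rangle_{V',V}$.

\subsection{Macro-micro decomposition and the flux form}

Let $A=\nabla_v+\frac v2$ and $A^*=-\nabla_v+\frac v2$. Then
\begin{equation}\label{CCR}
A\sM=0,\qquad A+A^*=v,\qquad A_jA_i^*-A_i^*A_j=\delta_{ij}.
\end{equation}
The linearized Fokker-Planck operator is $-A^*\cdot A$. The Hermite functions form an orthogonal basis of $L^2_v$, and those of degree $j$ are eigenfunctions of $A^*\cdot A$ with eigenvalue $j$. Let $Q_n$ be the orthogonal projection onto degrees at most $n$, so that $\bP=Q_1$.

For any pair $U=(u,f)$ put
\[
W=Af-u\sM=(b-u)\sM+Af^\perp .
\]
The last two terms are orthogonal, because $\langle Af^\perp,\sM\rangle=\langle f^\perp,v\sM\rangle=0$. We also have $|Af^\perp|_{L^2_v}^2\ge2|f^\perp|_{L^2_v}^2$, and integration by parts gives $|A\phi|_{L^2_v}^2=|\nabla_v\phi|_{L^2_v}^2+\frac14|v\phi|_{L^2_v}^2-\frac32|\phi|_{L^2_v}^2$. Therefore
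\begin{equation}\label{W}
|W|_{L^2_v}^2=|b-u|^2+|Af^\perp|_{L^2_v}^2\sim|b-u|^2+|f^\perp|_{\cV}^2 .
\end{equation}

Now $(v-u)F+\nabla_vF=\sM(W-uf)$, and $\dv_v(\sM G)=-\sM A^*\cdot G$ for any vector field $G$. So the last two equations of \eqref{NSVFP} become
\begin{equation}\label{flux}
\left\{\begin{aligned}
&\rho(\partial_tu+u\cdot\nabla u)+\nabla P-\mu\Delta u=\langle W+g,\sM\rangle,\\
&\partial_tf+v\cdot\nabla f+A^*\cdot(W+g)=0,
\end{aligned}\right.
\qquad g=\varrho W-\rho uf .
\end{equation}
It follows that a strong solution satisfies $\partial_t\varrho,\partial_tu\in L^2_tH^2$ and $\partial_tf\in L^2_tH^2(\cV')$ on bounded intervals. In particular, $(\varrho,U)$ is continuous in $H^2$ and weakly continuous in $H^3$.

The part of $U$ that $W$ does not control is recovered with the operator
\[
K=\sum_{j=1}^3(A_j^*\bP-\bP A_j)\partial_j .
\]

\begin{lem}\label{K}
The operator $K$ is symmetric, $Q_2K=K$, and $\|Kf\|+\|AKf\|\lesssim\|\nabla f\|$. For every $U=(u,f)\in H^1$,
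\begin{equation}\label{Kcoer}
(Kf,v\cdot\nabla f)\ge\tfrac14\|\nabla U\|^2-C\|\nabla W\|^2 .
\end{equation}
\end{lem}

\begin{proof}
Each $A_j^*\bP-\bP A_j$ is a bounded skew-adjoint operator on $L^2_v$ whose range lies in that of $Q_2$. This gives the first assertions, and also $|(Kf_1,v\cdot\nabla f_2)|\lesssim\|\nabla f_1\|\|\nabla f_2\|$.

For $\phi=\bP f$ we have $K\phi=(A^*-A)\cdot\nabla\phi$ and $v\cdot\nabla\phi=(A^*+A)\cdot\nabla\phi$. Hence
\[
(K\phi,v\cdot\nabla\phi)=\|A^*\cdot\nabla\phi\|^2-\|A\cdot\nabla\phi\|^2=\|\nabla\phi\|^2 .
\]
Indeed, \eqref{CCR} gives $\|A^*\cdot\nabla\phi\|^2=\|\nabla\phi\|^2+\sum_{i,j}(A_j\partial_i\phi,A_i\partial_j\phi)$, and $\partial_i$ and $\partial_j$ may be exchanged in the sum by Plancherel's theorem. Consequently,
\[
(Kf,v\cdot\nabla f)\ge\|\nabla\bP f\|^2-C\|\nabla f\|\|\nabla f^\perp\| .
\]
By \eqref{W}, $\|\nabla f^\perp\|\le\|\nabla W\|$ and $\|\nabla U\|^2\le3\|\nabla\bP f\|^2+2\|\nabla W\|^2$. Young's inequality gives \eqref{Kcoer}.
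\end{proof}

\section{Proof of Theorem \ref{T1}}

We prove the estimates directly for an approximate system, so that no separate local theory is needed. Let $n\in\{2,3,\dots,\infty\}$, with $J_\infty=Q_\infty=I$. Given $\rho,w,g,k$, consider the following linear system for $(U,P)$:
\begin{equation}\label{L}
\left\{\begin{aligned}
&J_n\big(\rho(\partial_tu+w\cdot\nabla u)\big)+\nabla P-\mu\Delta u=J_n\big(\langle W+g,\sM\rangle+k\big),&& u=J_n\mathbb Pu,\\
&\partial_tf+J_nQ_n\big(v\cdot\nabla f+A^*\cdot(W+g)\big)=0,&& f=J_nQ_nf.
\end{aligned}\right.
\end{equation}
The \emph{approximate system} consists of \eqref{L}, with $n<\infty$, and
\begin{equation}\label{approx}
\partial_t\varrho+J_{2n}(u\cdot\nabla\varrho)=0,\qquad \rho=1+\varrho,\quad w=u,\quad g=\varrho W-\rho uf,\quad k=0 .
\end{equation}
Its initial data are $(J_{2n}\varrho_0,J_nu_0,J_nQ_nf_0)$. Cutting the density at $2n$ keeps the energy identity exact.

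Below, $\sigma\in(0,1)$ is a small constant depending only on $s$, which we decrease finitely many times. The other constants do not depend on it. From the start we require that $\|\varrho\|_{H^3}\le\sigma$ imply $|\varrho|\le\frac12$.

\begin{prop}\label{apriori}
Let $0\le\mu\le1$ and $\cE_0\le1$. Let $(\varrho,U)\in C^1([0,T];L^2)$ solve the approximate system, with
\begin{equation}\label{small}
\sup_{0\le t\le T}\|(\varrho,U)(t)\|_{H^3}\le\sigma .
\end{equation}
Then, for $0\le t\le T$ and with $C_*$ depending only on $s$,
\begin{equation}\label{est}
\|\varrho(t)\|_{H^3}^2+(1+t)^s\|U(t)\|_{H^3}^2+(1+t)^{s+1}\|\nabla U(t)\|_{H^2}^2+\int_0^t(1+\tau)\cD\dd\tau\le C_*\cE_0 .
\end{equation}
\end{prop}

The proof occupies Sections \ref{S31}--\ref{S34}.

\subsection{The linear estimate}\label{S31}

For a solution of \eqref{L} and a constant $\eta>0$, set
\begin{align*}
E[U]&=\sum_{|\beta|\le1}\big(\|\sqrt\rho\,\partial^\beta u\|^2+\|\partial^\beta f\|^2\big)+\eta(Kf,f),\\
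D[U]&=\|W\|_{H^1}^2+\|\nabla U\|^2+\mu\|\nabla u\|_{H^1}^2+\|(\partial_tu,\nabla P)\|^2 .
\end{align*}

\begin{lem}\label{linear}
Let $0\le\mu\le1$ and $2\le n\le\infty$. Assume that
\begin{equation}\label{coef}
\|(\rho-1,w)\|_{H^3}\le\sigma,\qquad \dv w=0,\qquad J_{2n}(\partial_t\rho+w\cdot\nabla\rho)=0 .
\end{equation}
Let $(U,P)$ solve \eqref{L}, with $u\in L^2_tH^3$, $\partial_t\rho,\partial_tu\in L^2_tH^2$, $f\in L^2_tH^2(\cV)$, $g\in L^2_tH^1$ and $k\in L^2_tY$. For a suitable absolute constant $\eta$ we have $E[U]\sim\|U\|_{H^1}^2$ and
\begin{equation}\label{key}
\ddt E[U]+cD[U]\le C\big(\|g\|_{H^1}^2+\|k\|_Y^2\big).
\end{equation}
\end{lem}

\begin{proof}
The equation gives $\partial_tf\in L^2_tH^1(\cV')$, so the Lions-Magenes lemma justifies the computations below. Write $D=D[U]$ and $S=\|g\|_{H^1}+\|k\|_Y$.

Pair \eqref{L} with $(u,f)$. The spectrum of $|u|^2$ lies in $\{|\xi|\le2n\}$, so $\int(\partial_t\rho+w\cdot\nabla\rho)|u|^2\dd x=0$ by \eqref{coef}. The two coupling terms combine into $(W+g,Af-u\sM)=(W+g,W)$. Thus
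\begin{equation}\label{energy}
\frac12\ddt\big(\|\sqrt\rho\,u\|^2+\|f\|^2\big)+\mu\|\nabla u\|^2+\|W\|^2=-(g,W)+(k,u).
\end{equation}
The derivative $\partial_jU$ solves \eqref{L} with the sources $\partial_jg$ and $\partial_jk-\partial_j\rho\,\partial_tu-\partial_j(\rho w)\cdot\nabla u$, so it satisfies the corresponding identity. We have $|\nabla\rho|+|\nabla(\rho w)|\lesssim\sigma$ and $|(k,u)|+|(\nabla k,\nabla u)|\lesssim\|k\|_Y\|\nabla u\|$. Adding the four identities gives
\begin{equation}\label{a}
\frac12\ddt\sum_{|\beta|\le1}\big(\|\sqrt\rho\,\partial^\beta u\|^2+\|\partial^\beta f\|^2\big)+\mu\|\nabla u\|_{H^1}^2+\|W\|_{H^1}^2\le C\big(SD^{1/2}+\sigma D\big).
\end{equation}

Next, since $J_nQ_nKf=Kf$, Lemma \ref{K} yields
\begin{equation}\label{b}
\ddt(Kf,f)=-2(Kf,v\cdot\nabla f)-2(AKf,W+g)\le-\tfrac14\|\nabla U\|^2+C\big(\|W\|_{H^1}^2+S^2\big).
\end{equation}

Finally, $\partial_tu$ is orthogonal to $\nabla P$, and
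\[
\partial_tu+\nabla P=\mu\Delta u+J_n\big(\langle W+g,\sM\rangle+k-\rho w\cdot\nabla u-(\rho-1)\partial_tu\big).
\]
We absorb the last term, using $|\rho-1|\le\frac12$. As $\mu^2\le\mu$, we get
\begin{equation}\label{c}
D\lesssim\mu\|\nabla u\|_{H^1}^2+\|W\|_{H^1}^2+\|\nabla U\|^2+S^2 .
\end{equation}

Fix $\eta$ so small that $E[U]\sim\|U\|_{H^1}^2$ and that $C\eta\le1$ for the constant in \eqref{b}. Add twice \eqref{a} to $\eta$ times \eqref{b}, and use \eqref{c}. This gives
\[
\ddt E[U]+cD\le C\big(SD^{1/2}+S^2+\sigma D\big),
\]
and \eqref{key} follows for small $\sigma$.
\end{proof}

\subsection{Energy estimates of \texorpdfstring{$H^3$}{H3} norms}

We return to the setting of Proposition \ref{apriori}, and define
\[
\cE=\sum_{|\alpha|\le2}E[\partial^\alpha U],\qquad
\cE_1=\sum_{1\le|\alpha|\le2}E[\partial^\alpha U],\qquad
\cD_1=\sum_{1\le|\alpha|\le2}D[\partial^\alpha U].
\]
Then $\cE\sim\|U\|_{H^3}^2$ and $\cE_1\sim\|\nabla U\|_{H^2}^2\le\cD$. By \eqref{W}, $\cD\sim D[U]+\cD_1$.

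\begin{lem}\label{lyap}
Under \eqref{small},
\begin{equation}\label{Lyap}
\ddt\cE+c\cD\le0,\qquad \ddt\cE_1\le0 .
\end{equation}
\end{lem}

\begin{proof}
For $|\alpha|\le2$, the pair $\partial^\alpha U$ solves \eqref{L} with $w=u$ and with the sources $\partial^\alpha g$ and
\[
k_\alpha=-[\partial^\alpha,\varrho]\partial_tu-[\partial^\alpha,\rho u]\cdot\nabla u .
\]
By \eqref{A4},
\[
\|k_\alpha\|_Y\lesssim\sigma\big(\|\nabla\partial_tu\|_{H^1}+\|\nabla^2u\|_{H^1}\big)\lesssim\sigma\cD_1^{1/2}.
\]
Write $g=\varrho G-uf$ with $G=W-uf$. The Leibniz rule and \eqref{A1} give
\[
\|\nabla(uf)\|_{H^2}\lesssim\|U\|_{H^2}\|\nabla^2U\|_{H^1},\qquad
\|\nabla(\varrho G)\|_{H^2}\lesssim\|\varrho\|_{H^3}\|\nabla G\|_{H^2}.
\]
Hence $\|\nabla g\|_{H^2}\lesssim\sigma\cD_1^{1/2}$. Also $\|g\|\lesssim\sigma\|W\|+\|u\|\|\nabla f\|_{H^1}\lesssim\sigma\cD^{1/2}$. Summing \eqref{key} over $|\alpha|\le2$ and over $1\le|\alpha|\le2$, we find
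\[
\ddt\cE+c\cD\le C\sigma^2\cD,\qquad \ddt\cE_1+c\cD_1\le C\sigma^2\cD_1 .
\]
For small $\sigma$ this proves \eqref{Lyap}.
\end{proof}

\subsection{Decay rates}

\begin{lem}\label{dec}
Under \eqref{small}, for $0\le t\le T$,
\[
(1+t)^s\cE(t)+(1+t)^{s+1}\cE_1(t)+\int_0^T(1+\tau)\cD\dd\tau+\Big(\int_0^T\cD^{1/2}\dd\tau\Big)^2\lesssim\cE_0 .
\]
\end{lem}

\begin{proof}
Let $N=\sup_{[0,T]}(1+t)^s\cE(t)$, which is finite, and let $\gamma=\frac{1+s}2\in(1,s)$. Multiply the first inequality in \eqref{Lyap} by $(1+t)^\gamma$ and integrate:
\[
\int_0^T(1+t)^\gamma\cD\dd t\lesssim\cE(0)+\int_0^T(1+t)^{\gamma-1}\cE\dd t\lesssim N .
\]
Since $s>\gamma>1$, the Cauchy-Schwarz inequality now gives
\begin{equation}\label{ints}
\int_0^T\big(\cE+(1+t)\cD\big)\dd t+\Big(\int_0^T\cD^{1/2}\dd t\Big)^2\lesssim N .
\end{equation}

We show that $N\lesssim\cE_0$. For fixed $0<r\le1$, the pair $J_rU$ solves \eqref{L} with the coefficients $(\rho,w)$ replaced by $(1,0)$ and with the sources $J_rg$ and $J_r\ell$, where $\ell=-\varrho\partial_tu-\rho u\cdot\nabla u$. By \eqref{energy},
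\[
\ddt\|J_rU\|^2\le\|J_rg\|^2+2\|J_r\ell\|\|J_rU\| .
\]
The Cauchy-Schwarz inequality in $x$ gives $\|g\|_{L^1}\lesssim\sigma(\cD+\cE)^{1/2}$ and $\|\ell\|_{L^1}\lesssim\sigma\cD^{1/2}$. Plancherel's theorem gives $\|J_r\phi\|\lesssim r^{3/2}\|\phi\|_{L^1}$. Using \eqref{ints} and $2s\le3$, we obtain
\begin{equation}\label{low}
\sup_{[0,T]}\|J_rU\|^2\lesssim\|J_rU_0\|^2+\int_0^T\|J_rg\|^2\dd t+\Big(\int_0^T\|J_r\ell\|\dd t\Big)^2\lesssim r^{2s}(\cE_0+\sigma^2N).
\end{equation}
On the other hand, $\cE\lesssim\|J_rU\|^2+r^{-2}\cD$. So \eqref{Lyap} and \eqref{low} provide a constant $\kappa>0$ such that
\[
\ddt\cE+\kappa r^2\cE\lesssim r^{2+2s}(\cE_0+\sigma^2N)\qquad\text{for all }0<r\le1 .
\]
At time $t$ choose $r^2=t_0/(t+t_0)$, where $t_0=2/\kappa$. Then
\[
\ddt\big((t+t_0)^2\cE\big)\lesssim(t+t_0)^{1-s}(\cE_0+\sigma^2N).
\]
As $s<2$, integration gives $N\lesssim\cE_0+\sigma^2N$. Hence $N\lesssim\cE_0$ for small $\sigma$.

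Finally, $\cE_1$ is nonincreasing and $\cE_1\lesssim\cD$. Thus
\[
\frac t2\,\cE_1(t)\le\int_{t/2}^t\cE_1\dd\tau\lesssim\int_{t/2}^t\cD\dd\tau\lesssim\cE(t/2)\lesssim\cE_0(1+t)^{-s}.
\]
Together with $\cE_1\le\cE$ and \eqref{ints}, this proves the lemma.
\end{proof}

\subsection{Estimate of the non-dissipative component}\label{S34}

Since $\varrho=J_{2n}\varrho$ and $\dv u=0$, it follows from \eqref{approx} and \eqref{A5} that
\[
\frac12\ddt\|\varrho\|_{H^3}^2=-\sum_{|\alpha|\le3}\big([\partial^\alpha,u]\cdot\nabla\varrho,\partial^\alpha\varrho\big)\lesssim\cD^{1/2}\|\varrho\|_{H^3}^2 .
\]
Lemma \ref{dec}, the assumption $\cE_0\le1$ and Gronwall's inequality give $\|\varrho(t)\|_{H^3}\lesssim\|\varrho_0\|_{H^3}$. With Lemma \ref{dec}, this proves Proposition \ref{apriori}. \qed

\subsection{Proof of Theorem \ref{T1}}\label{S35}

\emph{Existence.} For $n<\infty$, consider the closed subspace of $L^2$ defined by
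\[
\varrho=J_{2n}\varrho,\qquad u=J_n\mathbb Pu,\qquad f=J_nQ_nf .
\]
On this space all $H^m$ norms are equivalent, and $v$, $A$, $A^*$ are bounded operators. Applying $\mathbb P$ to the momentum equation removes the pressure and leaves $I+J_n\mathbb P\varrho$ acting on $\partial_tu$. When $|\varrho|\le\frac12$, this operator is inverted by a Neumann series. The approximate system is thus an ordinary differential equation whose vector field is bounded and Lipschitz on the ball $\|(\varrho,U)\|_{H^3}\le\sigma$.

Take $\eps_0=\sigma^2/(4+4C_*)$. The solution starts in the ball of radius $\sigma/2$. By Proposition \ref{apriori}, it remains there as long as \eqref{small} holds. It is therefore global and satisfies \eqref{est} for all $t$.

Denote this solution by $(\varrho_n,U_n,P_n)$. By \eqref{est}, $(\varrho_n,U_n)$ is bounded in $L^\infty(\R_+;H^3)$, and $(\partial_t\varrho_n,\partial_tu_n,\nabla P_n)$ is bounded in $L^2_{\rm loc}(\R_+;H^2)$. Since $s>1$, we also have
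\begin{equation}\label{fV}
\int_0^\infty\|f_n\|_{H^3(\cV)}^2\dd t\lesssim\int_0^\infty\big(\|f_n\|_{H^3}^2+\|f_n^\perp\|_{H^3(\cV)}^2\big)\dd t\lesssim\cE_0 .
\end{equation}
Along a subsequence, these quantities converge weakly or weakly$^*$. By Ascoli's theorem, we may assume that $(\varrho_n,u_n)$ converges locally uniformly in $(t,x)$.

Each nonlinear term is a polynomial in $(\varrho_n,u_n)$ times a weakly convergent factor. We can therefore pass to the limit against test functions $\varphi\in C_c^\infty([0,\infty)\times\R^3)$, multiplied by a Hermite function in the kinetic equation. Here we use that $J_n\varphi\to\varphi$ in $L^2$ and that the Hermite functions span a dense subspace of $\cV$. The limit is a strong solution with data $(\varrho_0,U_0)$. By lower semicontinuity and weak continuity in time, it satisfies \eqref{small}, \eqref{bound}, \eqref{fV} and the bounds on $U$ in \eqref{decay}. In particular, $\rho\ge\frac12$.

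\smallskip
\emph{Decay of the pressure.} The momentum equation reads
\begin{equation}\label{h}
\partial_tu+\nabla P=h-\varrho\partial_tu,\qquad h=\mu\Delta u+\rho(b-u-au-u\cdot\nabla u).
\end{equation}
Let $j\in\{0,1\}$. By \eqref{A1} and \eqref{A2}, $\|\nabla^j(\varrho\partial_tu)\|\lesssim\sigma\|\nabla^j\partial_tu\|$. Orthogonality and the same product inequalities then give
\begin{equation}\label{press}
\|\nabla^j\partial_tu\|+\|\nabla^{j+1}P\|\lesssim\|\nabla^jh\|\lesssim\|\nabla^jU\|_{H^2}.
\end{equation}
This proves \eqref{decay} for almost every $t$. It holds for every $t$ because $\nabla P=h-\rho(I+\mathbb P\varrho)^{-1}\mathbb Ph$ is continuous in $L^2$.

\smallskip
\emph{Positivity.} Let $\psi=\min(\sM+f,0)$. Then $|\psi|\le|f|$ and $(\nabla\psi,A\psi)=\mathbf 1_{\{\psi<0\}}(\nabla f,Af)$, so $\psi\in L^2_{t,x}(\cV)$. We have $\frac12\ddt\|\psi\|^2=(\partial_tf,\psi)$. To see this, mollify $f$ in time: the time derivatives converge strongly in $L^2_{t,x}(\cV')$, and the corresponding functions $\psi$ converge strongly in $L^2$ and weakly in $L^2_{t,x}(\cV)$.

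The transport term contributes $(v\cdot\nabla\psi,\psi)=0$, and $W+g=\rho(A\psi-u\psi)$ on $\{\psi<0\}$. Hence
\[
\frac12\ddt\|\psi\|^2=-\big(\rho(A\psi-u\psi),A\psi\big)\le\tfrac14\|\sqrt\rho\,u\psi\|^2\lesssim\|\psi\|^2 .
\]
If $F_0\ge0$, then $\psi(0)=0$. So $\psi\equiv0$, that is, $F\ge0$.

\smallskip
\emph{Uniqueness} is the case $\delta=0$ of Proposition \ref{stab} below. \qed

\section{Justification of the global inviscid limit}

\subsection{A stability estimate}

\begin{prop}\label{stab}
Let $(\varrho,U,P)$ be a solution constructed in Section \ref{S35}, with viscosity $\mu\in[0,1]$ and dissipation $\cD$. Let $(\bar\varrho,\bar U,\bar P)$ be any strong solution, with viscosity $\bar\mu\in[0,1]$ and dissipation $\bar\cD$, and suppose that $\|(\bar\varrho,\bar u)\|_{H^3}\le R$ on $[0,T]$. Write $\wt\varrho=\varrho-\bar\varrho$, and similarly for the other unknowns, and put
\[
\delta=|\mu-\bar\mu|+\|(\wt\varrho,\wt U)(0)\|_{H^1}.
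\]
Then for $0\le t\le T$,
\begin{equation}\label{stabest}
\frac{\|\wt\varrho(t)\|_{H^1}^2}{1+t}+\|\wt U(t)\|_{H^1}^2+\int_0^tD[\wt U]\dd\tau
\le C_R\,\delta^2\exp\Big(C_R\int_0^t(1+\tau)(\cD+\bar\cD)\dd\tau\Big),
\end{equation}
where $C_R$ depends only on $s$ and $R$.
\end{prop}

\begin{proof}
The integral on the right is finite by \eqref{class} and \eqref{flux}. Let $m=\rho u-\bar\rho\bar u=\rho\wt u+\wt\varrho\bar u$. By \eqref{A1}, $\|m\|_{H^1}\le C_R\|(\wt\varrho,\wt u)\|_{H^1}$. Subtracting the two copies of \eqref{flux}, we see that $\wt U$ solves \eqref{L} with $n=\infty$, coefficients $(\rho,u)$ and sources
\[
\wt g=\varrho\wt W+\wt\varrho\,\bar W-\rho u\wt f-m\bar f,\qquad
k=(\mu-\bar\mu)\Delta\bar u-\wt\varrho\,\partial_t\bar u-m\cdot\nabla\bar u .
\]
From \eqref{A1}, \eqref{A3} and $\|\Delta\bar u\|_Y\lesssim\|\nabla\bar u\|_{H^2}$ we get
\[
\|\wt g\|_{H^1}+\|k\|_Y\le C\sigma\|\wt W\|_{H^1}+C_R(\cD+\bar\cD)^{1/2}\big(\delta+\|(\wt\varrho,\wt U)\|_{H^1}\big).
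\]
The first constant does not depend on $R$. So for small $\sigma$, Lemma \ref{linear} gives
\begin{equation}\label{diff}
\ddt E[\wt U]+cD[\wt U]\le C_R(\cD+\bar\cD)\big(\delta^2+\|\wt\varrho\|_{H^1}^2+E[\wt U]\big).
\end{equation}

Next, $\partial_t\wt\varrho+u\cdot\nabla\wt\varrho=-\wt u\cdot\nabla\bar\varrho$. By \eqref{A5} and \eqref{A2},
\[
\ddt\|\wt\varrho\|_{H^1}\le C\|\nabla u\|_{H^2}\|\wt\varrho\|_{H^1}+C_R\|\nabla\wt u\| .
\]
Set $Z(t)=\delta^2+E[\wt U](t)+c\int_0^tD[\wt U]\dd\tau$. Since $\int_0^\infty\|\nabla u\|_{H^2}\dd t\lesssim1$ by \eqref{decay},
\[
\|\wt\varrho(t)\|_{H^1}^2\le C_R\Big(\delta+\int_0^t\|\nabla\wt u\|\dd\tau\Big)^2\le C_R(1+t)Z(t).
\]
Thus \eqref{diff} implies $Z'\le C_R(1+t)(\cD+\bar\cD)Z$. As $Z(0)\lesssim\delta^2$, Gronwall's inequality proves \eqref{stabest}.
\end{proof}

If both solutions come from Theorem \ref{T1}, we may take $R=1$. By \eqref{bound}, the right side of \eqref{stabest} is then at most $C\delta^2$ for all $t\ge0$.

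\subsection{Proof of Theorem \ref{T2}}

For small $\mu$ the data $(\varrho_0^\mu,U_0^\mu)$ satisfy the smallness condition of Theorem \ref{T1}. Apply Proposition \ref{stab} with $\bar\mu=0$, so that $\delta\to0$. We obtain $U^\mu\to U$ in $L^\infty(\R_+;H^1)$, $\varrho^\mu\to\varrho$ in $C_{\rm loc}(\R_+;H^1)$, and $\nabla P^\mu\to\nabla P$ in $L^2(\R_+;L^2)$. Interpolation with the $H^3$ bound gives the convergence in $H^2$. The weak convergences follow because the families are bounded in the stated spaces, by \eqref{bound} and \eqref{fV}, and their limits have been identified. \qed

\subsection{Proof of Theorem \ref{T3}}\label{S43}

Here $\delta\le2\mu$, so \eqref{rate} follows from Proposition \ref{stab} and \eqref{W}. Since $\|\nabla^2\wt u\|^2\le\|\nabla\wt u\|\|\nabla^3\wt u\|$, estimate \eqref{rate2} follows from \eqref{rate}, \eqref{bound} and the Cauchy-Schwarz inequality in time.

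It remains to show that \eqref{rate2} is sharp. Fix a real divergence-free Schwartz field $\zeta$ with spectrum in $\{1<|\xi|<2\}$ and $\|\nabla\zeta\|=\frac14$. Take the inviscid solution to be zero, and let
\[
\varrho_0^\mu=0,\qquad f_0^\mu=0,\qquad u_0^\mu(x)=\mu\lambda^{1/2}\zeta(\lambda x),\qquad 1\le\lambda\le\theta\mu^{-1/2}.
\]
Then $\|\nabla u_0^\mu\|=\mu/4$ and $\|u_0^\mu\|_{H^1}\le\mu$, while $\|u_0^\mu\|_{H^3\cap\dot B^{-s}_{2,\infty}}\lesssim\mu\lambda^2\le\theta^2$. For a small fixed $\theta$, the hypotheses of Theorem \ref{T3} therefore hold.

We have $\varrho^\mu\equiv0$, and $\|U^\mu(t)\|_{H^1}\lesssim\mu$ by \eqref{rate}. From \eqref{h}, \eqref{press} and \eqref{A2},
\[
\|\nabla\partial_tu^\mu\|\lesssim\mu\|\nabla^3u^\mu\|+\big(1+\|U^\mu\|_{H^3}\big)\|\nabla U^\mu\|\lesssim\mu .
\]
Since $J_\lambda u_0^\mu=0$, it follows that
\[
\|\nabla^2u^\mu(t)\|\ge\lambda\|(I-J_\lambda)\nabla u^\mu(t)\|\ge\lambda\mu\big(\tfrac14-Ct\big).
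\]
Hence $\int_0^1\|\nabla^2\wt u\|^2\dd t\ge c\lambda^2\mu^2$.

The choice $\lambda=\theta\mu^{-1/2}$ shows that the power in \eqref{rate2} is optimal. With $\lambda=\mu^{-1/4}$, the data also tend to zero in $H^3\cap\dot B^{-s}_{2,\infty}$, and the integral is at least $c\mu^{3/2}$. This proves the assertion of Remark \ref{misprint}. \qed

\appendix
\section{Analytic tools}

\begin{lem}
The following inequalities hold on $\R^3$. In \eqref{A1} and \eqref{A2}, either factor may take values in $L^2_v$.
\begin{align}
\|\phi\psi\|_{H^m}&\lesssim\|\phi\|_{H^m}\|\nabla\psi\|_{H^1},&&m=0,1,2,\label{A1}\\
\|\phi\psi\|_{H^1}&\lesssim\|\phi\|_{H^2}\|\nabla\psi\|,\label{A2}\\
\|\phi\psi\|_Y&\lesssim\|\phi\|_{H^1}\|\psi\|_{H^2},\label{A3}\\
\|[\partial^\alpha,\phi]\psi\|_Y&\lesssim\|\phi\|_{H^3}\|\nabla\psi\|_{H^1},&&|\alpha|\le2,\label{A4}\\
\|[\partial^\alpha,\phi]\nabla\psi\|&\lesssim\|\nabla\phi\|_{H^2}\|\psi\|_{H^{|\alpha|}},&&|\alpha|\le3.\label{A5}
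\end{align}
Here $\phi,\psi\in L^2$ and $[\partial^\alpha,\phi]\psi=\partial^\alpha(\phi\psi)-\phi\,\partial^\alpha\psi$.
\end{lem}

\begin{proof}
We use H\"older's inequality and the Sobolev inequalities
\[
\|\psi\|_{L^6}\lesssim\|\nabla\psi\|,\quad \|\psi\|_{L^3}\lesssim\|\psi\|_{H^1},\quad \|\psi\|_{L^\infty}\lesssim\|\nabla\psi\|_{H^1},\quad \|\psi\|_{\dot H^{-1}}\lesssim\|\psi\|_{L^{6/5}}.
\]
The first three extend to $L^2_v$-valued functions by Minkowski's inequality.

For \eqref{A1}, estimate $\partial^\beta\phi\,\partial^\gamma\psi$ in $L^2\times L^\infty$, $L^6\times L^3$ or $L^\infty\times L^2$, according as $|\gamma|=0,1,2$. For \eqref{A2}, use $L^3\times L^6$ when $\psi$ is not differentiated, and $L^\infty\times L^2$ otherwise. Inequality \eqref{A3} follows from \eqref{A1} and $\|\phi\psi\|_{L^{6/5}}\le\|\phi\|\|\psi\|_{L^3}$.

In \eqref{A4} we may assume $\alpha\ne0$. The commutator is the sum of $(\partial^\alpha\phi)\psi$ and, when $|\alpha|=2$, of terms $\partial_i\psi\,\partial_j\phi$. Their $H^1$ norms are bounded by \eqref{A1}. Moreover,
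\[
\|[\partial^\alpha,\phi]\psi\|_{\dot H^{-1}}\lesssim\|\phi\psi\|_{H^1}+\|\phi\|_{L^3}\|\partial^\alpha\psi\|\lesssim\|\phi\|_{H^1}\|\nabla\psi\|_{H^1}.
\]

For \eqref{A5}, estimate $\partial^\beta\phi\,\partial^{\alpha-\beta}\nabla\psi$ in $L^\infty\times L^2$, $L^6\times L^3$ or $L^2\times L^\infty$, according as $|\beta|=1,2,3$.
\end{proof}

\end{document}
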